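\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{remark}[theo]{Remark}
\newtheorem{property}[theo]{Property}
\newenvironment{rem}{\begin{remark} \rm}{\end{remark}}
\newenvironment{pf}{{\it Proof.}}{\hfill$\square$\vspace{3mm}}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\JS}{\mathcal{Z}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ad}{\mathrm{Ad}\,}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\epsilon}

\title{Topological transitivity does not imply strong topological
transitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every separable prime $\JS$-stable $C^*$-algebra has an
automorphism which is topologically transitive but not strongly
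topologically transitive, and that a second countable locally compact
group has an action of this kind if and only if it is not compact. The
stronger condition was introduced by Bratteli, Elliott, and Robinson
in 1985.

\hfill Mathematics Subject Classification: 46L55, 46L40, 46L35
\end{abstract}

\section{Introduction}

An action $\alpha$ of a group $G$ on a $C^*$-algebra $A$ is {\em
topologically transitive} if for any non-zero $x,y\in A$ there is a
$g\in G$ with $x\alpha_g(y)\neq0$. It is {\em strongly topologically
transitive} if for any non-zero element $\sum_{i=1}^nx_i\otimes y_i$
of the algebraic tensor product of $A$ with itself there is a $g\in G$
with
$$
\sum_{i=1}^nx_i\alpha_g(y_i)\neq0 .
$$
For a single automorphism these terms refer to the action of $\Z$ it
generates. The first notion is due to Longo and Peligrad \cite{LP} and
the second to Bratteli, Elliott, and Robinson \cite{BER}. Both serve
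as substitutes for asymptotic abelianness in the duality theory of
compact group actions. They are known to be equivalent when $G$ is
compact and when $A$ is a von Neumann algebra; see \cite{BER} and the
account in 2.1 of \cite{Pel}, where the second notion is described as
``seemingly stronger''. As far as we know, the question whether they
are always equivalent has been open since \cite{BER}. We answer it in
the negative. Writing $\JS$ for the Jiang--Su algebra \cite{JS}, we
prove:

\begin{theo}\label{T1}
Let $B$ be a non-zero separable prime $C^*$-algebra with $B\cong
\JS\otimes B$. Then $B$ has an automorphism which is topologically
transitive but not strongly topologically transitive.
\end{theo}

This applies for example to the UHF algebras, the irrational rotation
algebras, and the Cuntz algebras. The hypothesis of $\JS$-stability
cannot be omitted, since the two notions coincide for a prime
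$C^*$-algebra which contains the compact operators as an ideal (see
\ref{R1}). We do not know whether the absence of such an ideal is
enough. As for the acting group, the answer is complete:

\begin{theo}\label{T2}
Let $G$ be a second countable locally compact group.
\begin{enumerate}
\item $G$ has a topologically transitive action which is not strongly
topologically transitive if and only if $G$ is not compact.
\item If $G$ is discrete and infinite, it has such an action on each
of $\JS$, the CAR algebra, and $\mathcal{O}_2$.
\end{enumerate}
\end{theo}

Here and below, actions are point-norm continuous, ideals are closed
and two-sided, and tensor products of $C^*$-algebras are minimal. We
write $g\to\infty$ when $g$ leaves every compact subset of $G$.

The examples are assembled from two ingredients. The first consists of
a unital $C^*$-algebra $D$, an automorphism $\theta$ of $D$, an action
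$\gamma$ of a non-compact group $G$ on $D$ which commutes with
$\theta$, and a $\gamma$-invariant ideal $J$ of $D$, subject to the
following condition.

\begin{property}\label{A}
The ideal $J$ is non-zero and $\bigcap_{n\in\Z}\theta^n(J)=(0)$. There
is a faithful $\theta$-invariant state $\tau$ of $D$ such that
$$
\lim_{g\to\infty}\tau(a\gamma_g(b))=\tau(a)\tau(b),\ \ a,b\in D.
$$
\end{property}

Let $u$ be the canonical unitary of $D\rtimes_\theta\Z$, so that
$udu^*=\theta(d)$, and set
$$
A_J=C^*(D,Ju)\subset D\rtimes_\theta\Z .
$$
We extend $\gamma$ to an action $\alpha$ on the crossed product by
$\alpha_g(u)=u$. It leaves $A_J$ invariant. The algebra $A_J$ is an
orbit-breaking subalgebra, introduced by Putnam \cite{Put} for
commutative $D$, and is a crossed product by a partial automorphism in
the sense of Exel \cite{Ex}. The fixed element $u$ does not belong to
$A_J$, but it multiplies some elements of $A_J$ into $A_J$, and this
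rules out strong topological transitivity. On the other hand the
theorem of F. and M. Riesz shows that no non-zero element of $A_J$ is
annihilated by a non-zero continuous function of $u$, and this will
give topological transitivity.

The second ingredient, which lets us pass to other algebras, is an
action $\beta$ of $G$ on a non-zero $C^*$-algebra $B$ with the
following property.

\begin{property}\label{B}
For any non-zero $a,b\in B$ one has
$\limsup_{g\to\infty}\|a\beta_g(b)\|>0$.
\end{property}

In section 2 we show that under \ref{A} and \ref{B} the action
$\alpha\otimes\beta$ on $A_J\otimes B$ is of the desired kind, and we
deduce \ref{T2}(1). In section 3 we arrange that $A_J\cong\JS$, which
gives \ref{T2}(2). In section 4 we find automorphisms with Property
\ref{B}, using a result of Kishimoto, Ozawa, and Sakai \cite{KOS}, and
thereby obtain \ref{T1}.

\section{Transitivity}

\begin{theo}\label{C}
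Suppose that $(D,\theta,\gamma,J)$ has Property \ref{A} and that
$(B,\beta)$ has Property \ref{B}. Then the action $\alpha\otimes\beta$
of $G$ on $A_J\otimes B$ is topologically transitive but not strongly
topologically transitive.
\end{theo}

Note that $B=\C$ is allowed. We identify $C^*(u)$ with $C(\T)$. Since
$\tau$ is $\theta$-invariant, there is a conditional expectation
$$
E:D\rtimes_\theta\Z\to C(\T),\qquad E(du^n)=\tau(d)u^n .
$$
If $E_D$ is the canonical expectation onto $D$, then
$\int_\T E(a)(z)\,dz=\tau(E_D(a))$. Hence $E$ is faithful.

\begin{lem}\label{C1}
If $a$ is a non-zero positive element of $A_J$, then the open set
$\{z\in\T\ |\ E(a)(z)\neq0\}$ is dense in $\T$.
\end{lem}
\begin{pf}
Let $\kappa$ be a unital representation of $D$ on $\Hil$ with kernel
$J$, and define a representation $\rho$ of $D\rtimes_\theta\Z$ on
$\Hil\otimes\ell^2(\Z)$ by
$$
\rho(d)(\xi\otimes\delta_n)=\kappa(\theta^{-n}(d))\xi\otimes\delta_n,
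\qquad \rho(u)(\xi\otimes\delta_n)=\xi\otimes\delta_{n+1}.
$$
The kernel of $\rho|D$ is $\bigcap_n\theta^n(J)=(0)$, and $\rho$ is
covariant for the dual action. Thus $\rho$ is faithful. Let $P$ be the
projection onto $\Hil\otimes\ell^2(\{0,1,\ldots\})$. For $d\in J$ the
operator $\rho(du)$ vanishes on $\Hil\otimes\delta_{-1}$ and so
commutes with $P$. Therefore $\rho(A_J)$ commutes with $P$.

Suppose that $E(a)$ vanishes on a non-empty open arc, and take a
non-zero real $f\in C(\T)$ supported there. Then $E(f(u)af(u))=0$,
whence $f(u)a=0$. Identify $\Hil\otimes\ell^2(\Z)$ with
$L^2(\T,\Hil)$, so that $\rho(u)$ is multiplication by $z$ and the
range of $P$ is the Hardy space. If $\zeta=P\zeta$, then
$\rho(a)\zeta$ belongs to the Hardy space and vanishes almost
everywhere on $\{f\neq0\}$. By the theorem of F. and M. Riesz a
function in $H^2(\T)$ which vanishes on a set of positive measure is
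zero. Applying this to each component we get $\rho(a)\zeta=0$. If
$P\zeta=0$, the same argument applies to the complex conjugates of the
components. Hence $\rho(a)=0$, a contradiction.
\end{pf}

We now prove Theorem \ref{C}. For $a\in(D\rtimes_\theta\Z)\otimes B$
put $\hat a=(E\otimes\id)(a)\in C(\T,B)$. We claim that for any two
such elements $a,b$ and any $z\in\T$,
\begin{equation}\label{mix}
\lim_{g\to\infty}\big\|(E\otimes\id)\big(a\,(\alpha_g\otimes\beta_g)(b)\big)(z)
-\hat a(z)\beta_g(\hat b(z))\big\|=0 .
\end{equation}
By linearity and density it is enough to consider $a=du^m\otimes c$
and $b=d'u^n\otimes c'$. The norm in (\ref{mix}) is then
$$
|\tau(d\gamma_g(\theta^m(d')))-\tau(d)\tau(d')|\cdot\|c\beta_g(c')\|,
$$
which tends to zero by Property \ref{A}.

Let $x,y\in A_J\otimes B$ be non-zero and put $a=x^*x$ and $b=yy^*$.
There is a state $\omega$ of $B$ such that the positive element
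$a_\omega=(\id\otimes\omega)(a)$ of $A_J$ is non-zero. Since
$\omega(\hat a(z))=E(a_\omega)(z)$, Lemma \ref{C1} shows that $\hat a$
is non-zero on a dense open set. The same holds for $\hat b$, so there
is a $z$ with $\hat a(z)\neq0$ and $\hat b(z)\neq0$. If
$x(\alpha_g\otimes\beta_g)(y)$ were zero for all $g$, then (\ref{mix})
would give $\hat a(z)\beta_g(\hat b(z))\to0$, contrary to Property
\ref{B}. Thus $\alpha\otimes\beta$ is topologically transitive.

Next take non-zero elements $x\in J$ and $y\in\theta^{-1}(J)$. Then
$x$, $y$, $xu$, and $uy=\theta(y)u$ all belong to $A_J$, and
$$
(xu)\,\alpha_g(y)-x\,\alpha_g(uy)=0,\ \ g\in G.
$$
But $xu\otimes y-x\otimes uy\neq0$, because $xu$ and $x$ are linearly
independent. Tensoring each of the four elements with one non-zero
element of $B$, we see that $\alpha\otimes\beta$ is not strongly
topologically transitive. This proves Theorem \ref{C}.

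\medskip

Let us deduce Theorem \ref{T2}(1). Suppose that $G$ is not compact.
Let $\Omega$ be the compact metrizable space of closed subsets of $G$
with the Fell topology, on which $G$ acts by left translation. Let
$\nu$ be the law of the support of a Poisson point process on $G$
whose intensity is a left Haar measure. This is an invariant
probability measure on $\Omega$. It has full support: a non-empty
basic open set consists of the closed sets which miss a compact set
$K$ and meet finitely many given non-empty open subsets of
$G\setminus K$, and this event has positive probability.

Let $D=C(\Omega^\Z)$, with $\theta$ the shift, $\gamma$ the diagonal
action, and $\tau$ the state given by $\nu^\Z$. Let $J$ be the ideal
of functions vanishing on $\{\omega\ |\ \omega_0=\emptyset\}$. It is
non-zero and $\gamma$-invariant, and $\bigcap_n\theta^n(J)=(0)$ since
the sequences having $\emptyset$ as some entry are dense. The
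functions
$$
\omega\mapsto\sup\{f(g)\ |\ g\in\omega_i\},\qquad f\in C_c(G)_+,\
i\in\Z,
$$
where $\sup\emptyset=0$, are continuous and separate points, so the
polynomials in them are dense in $D$. If $a$ and $b$ are such
polynomials, then for $g$ outside a compact set $a$ and $\gamma_g(b)$
depend on disjoint regions of $G$ and hence are independent. Thus
Property \ref{A} holds, and Theorem \ref{C} with $B=\C$ gives the
required action.

For completeness we recall the argument for compact $G$. Let $\alpha$
be a topologically transitive action of $G$ on $A\neq(0)$. The fixed
point algebra has no zero divisors and contains an approximate unit of
$A$. Hence $A$ is unital, and $\varphi(a)1=\int_G\alpha_g(a)\,dg$
defines a faithful state $\varphi$. Suppose that
$\sum_ix_i\alpha_g(y_i)=0$ for all $g$, with the $y_i$ linearly
independent. Multiplying by $\alpha_g(y_j^*)$ and integrating, we get
$\sum_i\varphi(y_iy_j^*)x_i=0$ for all $j$. The matrix
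$(\varphi(y_iy_j^*))$ is invertible, so all the $x_i$ are zero.

\begin{rem}\label{R1}
If $A$ is a $C^*$-algebra on $\Hil$ which contains the compact
operators, then every topologically transitive action on $A$ is
strongly topologically transitive.
\end{rem}

Indeed, $\alpha_g=\Ad U_g$ for unitaries $U_g$ on $\Hil$, whose linear
span is a $*$-algebra. If they had a non-trivial closed invariant
subspace, rank one projections under this subspace and under its
complement would violate topological transitivity. So the span is
weakly dense in $\mathcal{B}(\Hil)$. If $\sum_ix_i\alpha_g(y_i)=0$ for
all $g$, it follows that $\sum_ix_iTy_i=0$ for all
$T\in\mathcal{B}(\Hil)$. Taking $T$ of rank one gives
$\sum_ix_i\otimes y_i=0$.

\section{Property \ref{A} and the Jiang--Su algebra}

\begin{theo}\label{D}
For any countably infinite discrete group $G$ there is a system
$(D,\theta,\gamma,J)$ with Property \ref{A} such that $A_J\cong\JS$.
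\end{theo}

Deeley, Putnam, and Strung \cite{DPS} obtained $\JS$ by breaking an
orbit of a minimal homeomorphism. Like them, we recognize $\JS$ by
classification, in the following form \cite{SWW,TWW}: a simple
separable unital nuclear $\JS$-stable $C^*$-algebra which satisfies
the UCT, has a unique tracial state, and has
$(K_0,[1],K_1)\cong(\Z,1,0)$ is isomorphic to $\JS$.

Our $D$ will be an inductive limit, whose connecting maps replace a
point of a shift space by a new variable except near a sparse set of
markers. Let $X=[0,1]^\Z$ with the shift $(\sigma x)_i=x_{i+1}$. For
$k\geq1$ put $r_k=(k+1)!$ and
\begin{eqnarray*}
Y_k&=&\{x\in X\ |\ x_0=1,\ x_i=0\ \mbox{for}\ 0<|i|\leq r_k\},\\
w_k(x)&=&\max\{0,\ 1-3\max_{|i|\leq r_k}|x_i-\delta_{i,0}|\}.
\end{eqnarray*}
Call $n\in\Z$ a {\em $k$-marker} of $x$ if $w_k(\sigma^nx)>0$. In this
case $x_n>2/3$, while $x_m<1/3$ for $0<|m-n|\leq r_k$. So distinct
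$k$-markers of $x$ are more than $r_k$ apart. Define
$\Phi_k:X\times X\to X$ by
$$
\Phi_k(x,\omega)_i=\chi_{k,i}(x)\,x_i+(1-\chi_{k,i}(x))\,\omega_i,
\qquad \chi_{k,i}(x)=\sum_{|n-i|\leq r_k}w_{k+1}(\sigma^nx).
$$
The last sum has at most one non-zero term, so $0\leq\chi_{k,i}\leq1$.
The map $\Phi_k$ is continuous, commutes with the shift, and satisfies
\begin{equation}\label{phi}
\Phi_k(Y_{k+1}\times X)\subset Y_k,\qquad \Phi_k(0,\omega)=\omega .
\end{equation}
We use the same letters $\sigma$ and $\Phi_k$ for the maps acting
coordinatewise on $X^G=[0,1]^{G\times\Z}$.

By 2.1 of \cite{Ror} we may fix a unital embedding $C[0,1]\subset\JS$
on which the trace of $\JS$ is the Lebesgue integral. It induces an
embedding
$$
C(X^G)\subset N:=\bigotimes_{G\times\Z}\JS\cong\JS .
$$
Let $D_k=C(X^G)\otimes N^{\otimes k}=C(X^G,N^{\otimes k})$, and define
a unital homomorphism $\varphi_k:D_k\to D_{k+1}$ by
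$$
\varphi_k(f\otimes a)(x)=a\otimes f(\Phi_k(x,\,\cdot\,)),\qquad
f\in C(X^G),\ a\in N^{\otimes k},
$$
where $f(\Phi_k(x,\,\cdot\,))\in C(X^G)\subset N$. Evaluation at $x=0$
shows that $\varphi_k$ is injective. Let $D$ be the inductive limit,
and regard the $D_k$ as subalgebras of $D$. The constant functions
generate a subalgebra $M=N^{\otimes\infty}$ of $D$, which has a unique
tracial state.

The translations of the index set $G\times\Z$ act on $C(X^G)$ and on
$N$, hence on $D_k$, and commute with the $\varphi_k$. This gives an
automorphism $\theta$ of $D$, with $\theta(f)=f\circ\sigma$ on
$C(X^G)$, and a commuting action $\gamma$ of $G$. Since the
construction is coordinatewise in $G$, the algebra $D$ is an infinite
tensor product over $G$ and $\gamma$ is the Bernoulli action. Finally
let
$$
J_k=C_0(X^G\setminus Y_k^G)\otimes N^{\otimes k}.
$$
By (\ref{phi}) we have $J_k\subset J_{k+1}$. The closure $J$ of
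$\bigcup_kJ_k$ is a $\gamma$-invariant ideal with $(0)\neq J\neq D$.
Since $Y_k\cap\sigma^nY_k=\emptyset$ for $0<|n|\leq r_k$, we have
\begin{equation}\label{comax}
\theta^m(J)+\theta^n(J)=D,\ \ m\neq n .
\end{equation}

\begin{lem}\label{D1}
Let $f\in C(X^G)\subset D_k$ depend on only finitely many coordinates.
For all large $l$ there are a closed set $W_l\subset X^G$, an element
$f_l\in N^{\otimes(l+1)}$ with $\|f_l\|=\|f\|$, and a number $\eps_l$,
with $\eps_l\to0$, such that:
\begin{enumerate}
\item as an element of $D_{l+1}=C(X^G,N^{\otimes(l+1)})$, $f$ takes
the constant value $f_l$ on $W_l$;
\item for every $x\in X^G$, at most $\eps_lr_{l+1}$ of the integers
$n$ with $0\leq n<r_{l+1}$ satisfy $\sigma^nx\notin W_l$.
\end{enumerate}
\end{lem}
\begin{pf}
Let $F\subset G$ be finite and $l\geq k$ so large that $f$ depends
only on the coordinates in $F\times[-r_l,r_l]$. Let $V_l$ be the set
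of $x\in X$ with no $(l+1)$-marker in $[-5r_l,5r_l]$, and let $W_l$ be
the set of $x\in X^G$ with $x_g\in V_l$ for all $g\in F$. Note that
$0\in W_l$.

The value of $f\in D_{l+1}$ at $x$ is the function
$(\omega^k,\ldots,\omega^l)\mapsto f(x^k)$, placed in the last $l-k+1$
copies of $N$, where
$$
x^{l+1}=x,\qquad x^j=\Phi_j(x^{j+1},\omega^j),\ \ k\leq j\leq l .
$$
If $x\in W_l$, then $x^l$ agrees with $\omega^l$ on
$F\times[-4r_l,4r_l]$. The $(g,i)$ coordinate of $x^j$ is determined
by $\omega^j$ and the $(g,i')$ coordinates of $x^{j+1}$ with
$|i'-i|\leq r_j+r_{j+1}$. As $\sum_{j<l}(r_j+r_{j+1})\leq3r_l$, the
restriction of $x^k$ to $F\times[-r_l,r_l]$ does not depend on
$x\in W_l$. This proves (1), with $f_l$ the value at $x=0$. For $x=0$
and $\omega^{k+1}=\cdots=\omega^l=0$ we have $x^k=\omega^k$, so
$\|f_l\|=\|f\|$.

If $\sigma^nx\notin W_l$, then $n+p$ is an $(l+1)$-marker of $x_g$ for
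some $g\in F$ and $|p|\leq5r_l$. For fixed $g$ and $p$ this happens
for at most one $n$ with $0\leq n<r_{l+1}$. Hence (2) holds with
$\eps_l=|F|(10r_l+1)/r_{l+1}$.
\end{pf}

\begin{lem}\label{D2}
If $I$ is a non-zero ideal of $D$, then
$I+\theta(I)+\cdots+\theta^{p}(I)=D$ for some $p$.
\end{lem}
\begin{pf}
For some $k$ the ideal $I\cap D_k$ is non-zero. Since $N^{\otimes k}$
is simple and unital, this ideal is $C_0(U)\otimes N^{\otimes k}$ for
a non-empty open set $U$. So $I$ contains a non-zero positive $f$ as
in Lemma \ref{D1}. If $\eps_l<1$, then
$\sum_{0\leq n<r_{l+1}}\theta^n(f)$ is a nowhere vanishing function in
$C(X^G,N^{\otimes(l+1)})$, and so it generates $D_{l+1}$ as an ideal.
\end{pf}

\begin{lem}\label{D3}
The algebra $D$ has a unique $\theta$-invariant tracial state $\tau$,
and $(D,\theta,\gamma,J)$ has Property \ref{A} with this $\tau$.
\end{lem}
\begin{pf}
Each $D_k$ has a $\theta$-invariant tracial state, and hence so does
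$D$ by compactness. Let $\tau$ be any such state. Its restriction to
$D_{l+1}$ is the product of a $\sigma$-invariant probability measure
$\mu$ on $X^G$ and the trace of $N^{\otimes(l+1)}$. In the situation
of Lemma \ref{D1} we have $\mu(W_l)\geq1-\eps_l$ by (2), and so by (1)
$$
\|f-f_l\|_{2,\tau}^2\leq4\eps_l\|f\|^2 .
$$
Here $f_l\in M$ does not depend on $\tau$. The products $fa$, with $f$
as in Lemma \ref{D1} and $a\in M$, span a dense subspace of $D$, and
$\tau(fa)=\lim_l\tau(f_la)$. It follows that $\tau$ is unique, hence
$\gamma$-invariant, and that $M$ is dense in $D$ for
$\|\cdot\|_{2,\tau}$. The limit relation in Property \ref{A} holds on
$M$, where $\gamma$ is a Bernoulli action and $\tau$ is a product
state, and so it holds on $D$.

By Lemma \ref{D2} every proper $\theta$-invariant ideal of $D$ is
zero. This applies to $\{d\ |\ \tau(d^*d)=0\}$ and to
$\bigcap_n\theta^n(J)$.
\end{pf}

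\begin{lem}\label{D4}
The algebra $A_J$ is simple and has a unique tracial state.
\end{lem}
\begin{pf}
Denote by $\JS_{g,i}$ the factor with index $(g,i)$ in the first copy
of $N$ in $M$.

Let $K$ be a non-zero ideal of $A_J$ and put $I=K\cap D$. We first
show that $I\neq(0)$. Take a positive $a\in K$ with $\|E_D(a)\|=1$.
Choose $a'=\sum_{|n|\leq p}d_nu^n$ in $D\rtimes_\theta\Z$ with
$\|a-a'\|<1/3$, where all the $d_n$ lie in the tensor factor of $D$
over a finite set $F\subset G$. Let $g\notin F$, and let
$e',e''\in\JS$ be orthogonal positive elements of norm one. Let $e$ be
the product of the copy of $e'$ in $\JS_{g,0}$ and the copies of $e''$
in $\JS_{g,i}$ for $0<|i|\leq p$. Then $e$ commutes with the $d_n$,
and $e\theta^n(e)=0$ for $0<|n|\leq p$. Hence $ea'e=d_0e^2$. This is
an element of $D$ of norm $\|d_0\|>2/3$ within $1/3$ of $eae\in K$.
Thus the quotient map by $K$ is not isometric on $D$, and $I\neq(0)$.

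For $c\in I$ and $d,d'\in J$ the elements
$$
(du)c(d'u)^*=d\theta(c)d'^*,\qquad (du)^*c(d'u)=\theta^{-1}(d^*cd')
$$
belong to $I$. Hence $\theta(I)\cap J=I\cap J$, and so
$$
\theta^{n+1}(I)\cap\theta^n(J)=\theta^n(I)\cap\theta^n(J),\ \ n\in\Z .
$$
Suppose that $I$ is contained in a maximal ideal $Q$ of $D$. Since $Q$
is prime, the conditions $\theta^n(I)\subset Q$ and
$\theta^{n+1}(I)\subset Q$ are equivalent unless
$\theta^n(J)\subset Q$. By (\ref{comax}) there is at most one
exceptional $n$. Hence $Q$ contains $\theta^n(I)$ for all $n\geq0$ or
for all $n\leq0$, which contradicts Lemma \ref{D2}. Therefore $I=D$
and $K=A_J$.

The restriction of $\tau E_D$ is a tracial state of $A_J$. Let $t$ be
any tracial state of $A_J$. For $d\in J$ we have
$$
t(d^*d)=t((du)(du)^*)=t((du)^*(du))=t(\theta^{-1}(d^*d)),
$$
so $t=t\theta^{-1}$ on $J$. Extend $t|D$ and $\theta$ normally to
$D^{**}$, and let $1-q_n$ be the central support of $\theta^n(J)$ in
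$D^{**}$. Then $t=t\theta^{-1}$ on $(1-q_0)D^{**}$. The $q_n$ are
mutually orthogonal by (\ref{comax}), so $t(q_n)=t(q_{n-1})$ for
$n\neq0$. As $\sum_nt(q_n)\leq1$, all the $t(q_n)$ vanish. Thus for
$d\in D$,
$$
t(d)=t(d(1-q_0))=t(\theta^{-1}(d)(1-q_{-1}))=t(\theta^{-1}(d)),
$$
and $t|D=\tau$ by Lemma \ref{D3}.

The elements of $A_J$ of the form $a=du^n$ with $d\in D$ span a dense
subspace, so it remains to show that $t(a)=0$ when $n\neq0$. The
function $s\mapsto e^{2\pi is}$ is a unitary of trace zero in
$C[0,1]\subset\JS$. Let $v_g$ be its copy in $\JS_{g,0}$ and put
$z_g=v_g\theta^n(v_g^*)$. The $z_g$, $g\in G$, are orthonormal with
respect to $\tau$. Since $\|[\theta^n(v_g),d]\|\to0$, we have
$\|v_gav_g^*-z_ga\|\to0$ as $g\to\infty$. Hence
$t(a)=\lim_gt(z_ga)=0$ by Bessel's inequality.
\end{pf}

We can now finish the proof of Theorem \ref{D}. The space $Ju$ is a
Hilbert $D$-bimodule whose left inner products span a dense subspace
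of $J$, and the dual action leaves $A_J$ invariant. By the
gauge-invariant uniqueness theorem $A_J$ is the Cuntz--Pimsner algebra
of this bimodule (see 6.4 of \cite{Kat}). The algebras $D$ and $J$ are
separable and nuclear and satisfy the UCT, being inductive limits of
algebras of the form $C_0(U)\otimes\JS$. By 7.4, 8.8, and 8.6 of
\cite{Kat}, $A_J$ is therefore nuclear and satisfies the UCT, and
there is a cyclic exact sequence
$$
K_*(J)\longrightarrow K_*(D)\longrightarrow K_*(A_J)\longrightarrow
K_{*+1}(J),
$$
in which the middle map is induced by the inclusion. The sets $X^G$
and $Y_k^G$ are compact and convex. Hence $K_*(J_k)=0$, and the unital
embedding $\C\subset D_k$ induces an isomorphism in $K$-theory. The
same then holds for $J$ and $D$, and so
$(K_0(A_J),[1],K_1(A_J))\cong(\Z,1,0)$. By Lemma \ref{D4} and the
classification theorem quoted above, $A_J\otimes\JS\cong\JS$.

Now replace $D$ and $J$ by $D\otimes\JS^{\otimes G}$ and
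$J\otimes\JS^{\otimes G}$. On the new factor we let $\theta$ act
trivially and $G$ by the Bernoulli action, and we use its unique
tracial state. Property \ref{A} is preserved, and $A_J$ is replaced by
$A_J\otimes\JS^{\otimes G}\cong\JS$. This proves Theorem \ref{D}.

\medskip

Theorem \ref{T2}(2) follows. If $B$ is $\JS$, the CAR algebra, or
$\mathcal{O}_2$, then $B\cong B^{\otimes G}\cong\JS\otimes B$. The
Bernoulli action $\beta$ on $B^{\otimes G}$ satisfies
$\|a\beta_g(b)\|\to\|a\|\,\|b\|$, so Theorems \ref{C} and \ref{D}
apply.

\section{Property \ref{B} is generic}

For a separable $C^*$-algebra $B$ the group $\Aut(B)$ is Polish in the
point-norm topology. Let $\overline{\mathrm{Inn}}(B)$ be the closure
of the group of automorphisms $\Ad w$ with $w$ a unitary in $B+\C1$.

\begin{theo}\label{E}
Let $B$ be a non-zero separable $C^*$-algebra which acts irreducibly
on a Hilbert space $\Hil$ and contains no non-zero compact operator.
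Then the $\beta$ satisfying
$$
\limsup_{n\to+\infty}\|a\beta^n(b)\|=\|a\|\,\|b\|,\ \ a,b\in B,
$$
form a dense $G_\delta$ subset of $\overline{\mathrm{Inn}}(B)$.
\end{theo}

We need the following result, which is 1.3 and 4.3 of \cite{KOS} and
rests on Haagerup's work \cite{Haa}.

\begin{theo}\label{E1} (Kishimoto, Ozawa, and Sakai)
Let $B$ be a $C^*$-algebra acting irreducibly on $\Hil$. Given a
finite set $\F\subset B$, a finite-dimensional subspace
$\Lin\subset\Hil$, and $\eps>0$, there are $x_1,\ldots,x_s\in B$ such
that $\sum_ix_ix_i^*$ is a contraction which is the identity on
$\Lin$, and
$$
\Big\|\Big[c,\sum_ix_ihx_i^*\Big]\Big\|\leq\eps\|h\|,\ \ c\in\F,\
h\in B .
$$
\end{theo}

As in \cite{FKK,KOS}, we combine this with Kadison's transitivity
theorem to obtain almost central unitaries with a prescribed action on
finitely many vectors. We use them to make two orbit segments
orthogonal, and then pass gradually from one segment to the other in
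the manner of Berg \cite{Berg}.

\medskip

To prove Theorem \ref{E}, let $a,b\in B$ have norm one and let
$p\geq1$. The set
$$
O(a,b,p)=\{\beta\in\overline{\mathrm{Inn}}(B)\ |\
\|a\beta^n(b)\|>1-1/p\ \mbox{for some}\ n\geq p\}
$$
is open. The set in the theorem is the intersection of the $O(a,b,p)$
over all $p$ and all $a,b$ in a countable dense subset of the unit
sphere. By Baire's theorem it suffices to show that each $O(a,b,p)$ is
dense.

Fix a unitary $w\in B+\C1$, a finite subset $\F$ of the unit ball of
$B$, and $\eps>0$. Choose an integer $n\geq\max\{p,1/\eps\}$ and unit
vectors $\xi_0,\eta\in\Hil$ with $\|b\xi_0\|\,\|a\eta\|>1-1/p$. Put
$\xi=b\xi_0/\|b\xi_0\|$, and let $\Lin$ be the span of the vectors
$w^j\xi$ and $w^{j-n}\eta$ for $0\leq j\leq n$. Take $x_1,\ldots,x_s$
from Theorem \ref{E1} for $w\F w^*$, $\Lin$, and $\eps$.

Let $q=2n+2$ and let $S$ be the cyclic shift of the standard basis
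$\delta_0,\ldots,\delta_{q-1}$ of $\C^q$. Write $S=e^{iH}$ with $H$
self-adjoint and $\|H\|\leq\pi$. The vectors
$$
e_j=w^j\xi\otimes\delta_j,\qquad
f_j=w^{j-n}\eta\otimes\delta_{n+1+j},\qquad 0\leq j\leq n,
$$
are orthonormal in $\Hil\otimes\C^q$. Let $R$ be the self-adjoint
operator of norm $\pi/2n$ on their span such that $e^{iR}$ rotates
each pair $(e_j,f_j)$ through the angle $\pi/2n$. The vectors
$$
\zeta_j=\cos(j\pi/2n)\,e_j+\sin(j\pi/2n)\,f_j
$$
then satisfy $\zeta_0=e_0$, $\zeta_n=f_n$, and
$e^{iR}(w\otimes S)\zeta_j=\zeta_{j+1}$ for $j<n$.

By Voiculescu's theorem \cite{Voi} there are representations $\rho_m$
of $B+\C1$ on $\Hil\otimes\C^q$, each unitarily equivalent to the
identity representation, such that $\|\rho_m(c)-c\otimes1\|\to0$ for
all $c$. By Kadison's transitivity theorem there are self-adjoint
$h_m,k_m\in B$ with $\|h_m\|\leq4$ and $\|k_m\|\leq2/n$ such that
$\rho_m(h_m)$ agrees with $1\otimes H$ on
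$(\sum_ix_i^*\Lin)\otimes\C^q$, and $\rho_m(k_m)$ agrees with $R$ on
the span of the $e_j$ and $f_j$. Set
$$
\bar h_m=\sum_ix_ih_mx_i^*,\qquad w_m=e^{ik_m}e^{i\bar h_m}w .
$$
For $c\in\F$ we have
$$
\|\Ad w_m(c)-\Ad w(c)\|\leq\|[\bar h_m,wcw^*]\|+2\|k_m\|\leq8\eps .
$$

For $\zeta\in\Lin\otimes\C^q$,
$$
\lim_m\rho_m(\bar h_m)\zeta
=\sum_i(x_i\otimes1)(1\otimes H)(x_i^*\otimes1)\zeta=(1\otimes H)\zeta .
$$
Since the $\bar h_m$ are bounded and $1\otimes H$ leaves
$\Lin\otimes\C^q$ invariant, it follows that
$\rho_m(e^{i\bar h_m})\zeta\to(1\otimes S)\zeta$. For $j<n$ the vector
$(w\otimes1)\zeta_j$ lies in $\Lin\otimes\C^q$, and so
$\rho_m(w_m)\zeta_j\to\zeta_{j+1}$. Hence $\rho_m(w_m^n)e_0\to f_n$
and
$$
\lim_m\rho_m(aw_m^nb)(\xi_0\otimes\delta_0)
=\|b\xi_0\|\,a\eta\otimes\delta_{q-1}.
$$
Thus $\|a(\Ad w_m)^n(b)\|=\|aw_m^nb\|>1-1/p$ for large $m$, that is,
$\Ad w_m\in O(a,b,p)$. This proves Theorem \ref{E}.

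\medskip

Finally we prove Theorem \ref{T1}. Being separable and prime, $B$ has
a faithful irreducible representation. Its tensor product with an
irreducible representation of $\JS$ is a faithful irreducible
representation of $\JS\otimes B\cong B$. The image contains no
non-zero compact operator, for otherwise a slice of that operator
would be a non-zero compact operator in the image of the simple unital
infinite-dimensional algebra $\JS$. By Theorem \ref{E}, $B$ has an
automorphism $\beta$ with Property \ref{B}. Let $\alpha$ be the
automorphism of $\JS$ given by Theorem \ref{D} for $G=\Z$. By Theorem
\ref{C}, the automorphism $\alpha\otimes\beta$ of
$\JS\otimes B\cong B$ is topologically transitive but not strongly
topologically transitive.

\end{document}
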